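\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^N}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\rad}{\mathrm{rad}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The small frequency limit of a quasilinear Schr\"odinger equation]
{The small frequency limit of a quasilinear Schr\"odinger equation: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the positive radial solution $u_\omega$ of
\[
\Delta u-\omega u+|u|^{p-1}u+\delta\Delta(|u|^2)u=0\quad\text{in }\rn .
\]
Genoud and Rota Nodari determined the behavior, as $\omega\to0^+$, of $u_\omega$, of its mass $M(\omega)$ and of $M'(\omega)$, for subcritical, critical and supercritical $p$. We give a shorter proof of their whole theorem. The critical and supercritical cases are treated together, starting from the fact that the solution lies below an explicit Aubin--Talenti function. Compactness then follows from dominated convergence, and the size of the mass from Plancherel's formula. The upper bounds on $M'$ come from the Cauchy--Schwarz inequality for the second variation.
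\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the equation
\begin{equation}\label{E}
\Delta u-\omega u+|u|^{p-1}u+\delta\Delta(|u|^2)u=0\quad\text{in }\rn, \tag{$\mathrm{E}_{\omega,\delta}$}
\end{equation}
which describes the standing waves $e^{i\omega t}u(x)$ of a quasilinear Schr\"odinger equation from plasma physics. We put $p_*=\frac{N+2}{N-2}$ if $N\ge3$ and $p_*=\infty$ if $N=2$, and we always assume
\[
N\ge2,\qquad 1<p<2p_*+1 .
\]
For $N\ge3$, the upper limit is $\frac{3N+2}{N-2}$. Solutions are understood in the classical sense.

Fix $\delta>0$. For each $\omega>0$, \eqref{E} has exactly one positive radial solution $u_\omega$ vanishing at infinity \cite{CJS,ASW}. Its mass
\[
M(\omega)=\int_{\rn}u_\omega^2\dd x
\]
is a $C^1$ function of $\omega$ (see Section~\ref{sec:branch}). The sign of $M'$ is the quantity that decides orbital stability in the theory of Grillakis, Shatah and Strauss \cite{GSS}.

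The limit $\omega\to0^+$ is equivalent by scaling to the limit $\delta\to0^+$, in which the profiles were studied by Adachi, Shibata and Watanabe; see \cite{AW,ASW2}. For the double-power equation, the profiles were found by Moroz and Muratov \cite{MM}, and the behavior of $M$ and $M'$ by Lewin and Rota Nodari \cite{LR}. Building on these two papers, Genoud and Rota Nodari \cite{GR} obtained the theorem below. Related recent results are \cite{BLR}, on another quasilinear model, and \cite{FH}, on the limit of $M'$ for competing powers.

We write $a\asymp b$ when $a\lesssim b\lesssim a$. Convergence in $C^2$ means uniform convergence on $\rn$ of the functions and of their derivatives up to order two. For $N\ge3$, let $2^*=p_*+1$, $\dot H^1=\{u\in L^{2^*}:\nabla u\in L^2\}$ and
\[
U(x)=\Big(1+\frac{|x|^2}{N(N-2)}\Big)^{-\frac{N-2}{2}} .
\]
By uniqueness for the radial Cauchy problem, the positive radial solutions of $\Delta U+U^{p_*}=0$ are exactly the rescalings of $U$.

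\begin{theorem}[Genoud--Rota Nodari]\label{thm:main}
Fix $\delta>0$ and let $\omega\to0^+$.

\smallskip
\noindent{\rm(i)} Let $p<p_*$. Then $\omega^{-\frac1{p-1}}u_\omega(\cdot/\sqrt\omega)$ converges in $H^1\cap C^2$ to the positive radial solution $Q\in H^1$ of $\Delta Q-Q+Q^p=0$, and
\begin{multline}\label{eq:expansion}
M(\omega)=\omega^{\frac{4-N(p-1)}{2(p-1)}}\int_{\rn}Q^2\dd x\\
+\omega^{\frac{8-N(p-1)}{2(p-1)}}\Big(\frac{2(p-1)+8-N(p-1)}{4(p-1)}\,\delta\int_{\rn}|\nabla Q^2|^2\dd x+o(1)\Big).
\end{multline}
For small $\omega$, $M'(\omega)>0$ if $p\le1+\frac4N$, and $M'(\omega)<0$ if $p>1+\frac4N$.

\smallskip
\noindent{\rm(ii)} Let $N\ge3$, $p=p_*$ and $\lambda_\omega=u_\omega(0)^{-\frac2{N-2}}$. Then $\lambda_\omega^{\frac{N-2}2}u_\omega(\lambda_\omega\,\cdot)\to U$ in $\dot H^1\cap C^2$, and
\begin{equation}\label{eq:rates}
\lambda_\omega\asymp
\begin{cases}
\omega^{-1/4}&\text{if }N=3,\\
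(\omega\log\frac1\omega)^{-1/4}&\text{if }N=4,\\
\omega^{-1/N}&\text{if }N\ge5.
\end{cases}
\end{equation}
Moreover $M(\omega)\to+\infty$ and $M'(\omega)\to-\infty$.

\smallskip
\noindent{\rm(iii)} Let $N\ge3$ and $p>p_*$. Then $(\mathrm{E}_{0,\delta})$ has exactly one positive radially decreasing solution $u_0\in\dot H^1\cap L^{p+1}$. It is $O(|x|^{2-N})$ at infinity, and $u_\omega\to u_0$ in $\dot H^1\cap C^2$.

If $N\in\{3,4\}$, then $M(\omega)\to+\infty$. If $N\ge5$, then $u_0\in L^2$ and $u_\omega\to u_0$ in $L^2$, so that $M(\omega)\to\|u_0\|_{L^2}^2$.

If $N\le6$, then $M'(\omega)\to-\infty$. If $N\ge7$, then $M'(\omega)$ has a finite limit, and $M'(\omega)<0$ for small $\omega$ when $p\ge3+\frac4N$.
\end{theorem}

Our purpose is to simplify the proof. In \cite{GR}, parts (ii) and (iii) have separate proofs, which involve test function estimates for the minimal levels, Moser iteration and, in the critical case, concentration-compactness and barriers. The derivative $M'$ is studied there through resolvent expansions, a $3\times3$ determinant and operator estimates adapted from \cite{LR}. We replace these tools by three observations.

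First, after the usual change of unknown, the solution is bounded above by an explicit rescaling of $U$ (Lemma~\ref{lem:bubble}). This gives a single compactness statement for all $p\ge p_*$, including the size of the mass (Proposition~\ref{prop:compact}). The rates \eqref{eq:rates} then follow from one scaling identity. Second, the second variation is nonnegative up to an explicit term of rank one, so that $M'$ can be estimated by the Cauchy--Schwarz inequality. Third, the solution is $C^1$ in the pair $(\omega,\delta)$ up to $\delta=0$ when $p<p_*$, and part (i) follows by differentiating the action.

Apart from textbook facts, we quote only the results on existence, uniqueness and non-degeneracy at fixed $\omega>0$ that serve to define the branch $u_\omega$ (Theorems~\ref{thm:BL} and~\ref{thm:ASW}). No result of \cite{GR}, and no result on the limit $\omega\to0^+$ or on the equation with $\omega=0$, is used.

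\begin{remark}
Several ingredients have a history. The change of unknown comes from \cite{LWW,CJ}. The comparison with $U$ through a Pohozaev-type function is an idea of Atkinson and Peletier \cite{AP}; see \cite{GS} for related estimates on ground states with vanishing parameters. Normalization by the height is common in critical problems, see for instance \cite{AIIKN}. Testing the linearized operator on the generators of scalings in order to bound $M'$ is done in \cite{KOPV,LR,GR}, and Lemma~\ref{lem:CS} is a reformulation of that idea; see also \cite{FH}. The sources of the arguments in the Appendix are given there.
\end{remark}

\begin{remark}
The proof gives a little more than Theorem~\ref{thm:main}. For $N\ge3$ and $p\ge3+\frac4N$, we obtain $M'(\omega)<0$ for \emph{all} $\omega>0$. For $p=p_*$, we obtain $\limsup_{\omega\to0^+}\omega M'(\omega)/M(\omega)\le-2/N$.
\end{remark}

\subsection*{Organization of the paper}
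Section~\ref{sec:semi} introduces the semilinear equation, and Section~\ref{sec:branch} the branch of solutions and its second variation. The pointwise bound and the compactness result are in Section~\ref{sec:bubble}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. The Appendix treats the equation with $\omega=0$.

\section{Reformulation as a semilinear equation}\label{sec:semi}

It is convenient to let both $\omega\ge0$ and $\delta\ge0$ vary. Define
\[
h(t)=\int_0^t\sqrt{1+2\delta\tau^2}\dd\tau .
\]
Since $\Delta u+\delta\Delta(u^2)u=h'(u)\Delta h(u)$, a function $u$ solves \eqref{E} if and only if $v=h(u)$ solves
\begin{equation}\label{S}
-\Delta v=f(v),\qquad f=f_0-\omega\eta, \tag{$\mathrm{S}_{\omega,\delta}$}
\end{equation}
where, for $s=h(t)$,
\[
\eta(s)=\frac{t}{h'(t)},\qquad f_0(s)=|t|^{p-1}\eta(s).
\]
We also set
\[
F(s)=\int_0^sf=\frac{|t|^{p+1}}{p+1}-\frac\omega2t^2,\qquad g(s)=f(s)+\omega s,\qquad K(s)=\frac{sf'(s)}{f(s)},\qquad \beta=h\big(\omega^{\frac1{p-1}}\big).
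\]
The function $f$ is odd and $C^1$, with $f'(0)=-\omega$. It is negative on $(0,\beta)$ and positive on $(\beta,\infty)$, and $f'(\beta)>0$ if $\omega>0$.

\begin{lemma}\label{lem:f}
Let $s>0$.

\noindent{\rm(i)} We have $0<f_0(s)\le s^p$, $\ 0\le s-\eta(s)\le\frac43\delta s^3$ and $0\le g'(s)\le ps^{p-1}+4\delta\omega s^2$. If $\delta>0$, then also $f_0(s)\le C_\delta s^{\frac{p-1}2}$.

\noindent{\rm(ii)} If $\omega+\delta>0$, then $K<1$ on $(0,\beta)$, and $K$ is positive and strictly decreasing on $(\beta,\infty)$.
\end{lemma}

\begin{proof}
Let $s=h(t)$, so that $\eta(s)\le t\le s$. Differentiation gives
\[
\eta'(s)=(1+2\delta t^2)^{-2}\in[1-4\delta s^2,1],\qquad
f_0'(s)=t^{p-1}\Big(\frac{p-1}{h'(t)^2}+\frac1{h'(t)^4}\Big).
\]
As $g'=f_0'+\omega(1-\eta')$, the first three estimates follow. The fourth follows from $\eta\le(2\delta)^{-1/2}$ and $s\ge(\delta/2)^{1/2}t^2$. For (ii), we compute
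\[
K(s)=\frac{h(t)}{th'(t)}\Big(\frac{(p-1)t^{p-1}}{t^{p-1}-\omega}+\frac1{1+2\delta t^2}\Big),\qquad
\frac{h(t)}{th'(t)}=\int_0^1\Big(\frac{1+2\delta t^2\tau^2}{1+2\delta t^2}\Big)^{1/2}\dd\tau .
\]
The first factor of $K$ lies in $(0,1]$ and is nonincreasing. The second is less than $1$ for $s<\beta$, and is positive and strictly decreasing for $s>\beta$.
\end{proof}

We write $v(r)$, $r=|x|$, for radial functions. A radial solution of \eqref{S} satisfies
\begin{equation}\label{eq:radial}
\frac{v'(r)}r=-\int_0^1\tau^{N-1}f(v(\tau r))\dd\tau,\qquad v''=-f(v)-(N-1)\frac{v'}r .
\end{equation}
The Hessian of $v$ is $v''\,e\otimes e+(v'/r)(I-e\otimes e)$ with $e=x/r$, and $\|\nabla v\|_{L^\infty}^2\lesssim\|v\|_{L^\infty}\|D^2v\|_{L^\infty}$. Hence \eqref{eq:radial} has the following consequence: \emph{if the parameters converge and bounded radial solutions converge uniformly, then they converge in $C^2$, and the limit solves the limit equation.}

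\section{The branch of positive solutions}\label{sec:branch}

We use two known theorems on the equation $-\Delta v=f(v)$ in $\rn$, $N\ge2$. In both, $f\in C^1(\R)$ is odd, $f'(0)<0$, and $F=\int_0^{\cdot}f$ is positive somewhere.

\begin{theorem}[\cite{BL,BGK}]\label{thm:BL}
If $f(s)=O(s^k)$ as $s\to\infty$ for some $k<p_*$, then there is a positive radial solution in $H^1\cap C^2$ that vanishes at infinity. If $N\ge3$, it can be taken to be a dilation of a minimizer of $\|\nabla z\|_{L^2}$ on $\{z\in H^1:\int F(z)=1\}$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1 and Proposition 2.1]{ASW}}]\label{thm:ASW}
Suppose that, for some $\beta>0$ with $f'(\beta)>0$, we have $f<0$ and $sf'/f\le1$ on $(0,\beta)$, while on $(\beta,\infty)$ we have $f>0$ and $sf'/f$ is decreasing. Then there is at most one positive radial solution $v$ vanishing at infinity. It is decreasing, $v(0)>\beta$, and $v,v',v''$ decay exponentially. The operator $-\Delta-f'(v)$ has no kernel in $H^1_\rad$.
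\end{theorem}

Let $\mathcal P$ be the set of pairs $(\omega,\delta)$ with $\omega>0$ and $\delta>0$, where $\delta=0$ is also allowed if $p<p_*$. By Lemma~\ref{lem:f}, both theorems apply on $\mathcal P$. We denote the solution by $v_{\omega,\delta}=h(u_{\omega,\delta})$ and drop the indices when possible. By ODE uniqueness, it is strictly decreasing in $r$. Uniqueness also gives the scaling law
\begin{equation}\label{eq:scaling}
\lambda^{\frac2{p-1}}u_{\omega,\delta}(\lambda\,\cdot)=u_{\lambda^2\omega,\ \lambda^{-4/(p-1)}\delta}\qquad(\lambda>0).
\end{equation}
Let $X=H^1_\rad\cap C_0$, where $C_0$ is the space of continuous functions vanishing at infinity.

\begin{proposition}\label{prop:C1}
The maps $(\omega,\delta)\mapsto v_{\omega,\delta}$ and $(\omega,\delta)\mapsto u_{\omega,\delta}$ are $C^1$ from $\mathcal P$ to $X$, and continuous from $\mathcal P$ to $C^2$.
\end{proposition}

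\begin{proof}
For $s\ge0$ we have $g(s)=s^pa_1(\delta,s)+\omega s^3a_2(\delta,s)$ with $a_1,a_2$ smooth. For bounded $s$, this remains true for slightly negative $\delta$. Therefore
\[
\Psi(\omega,\delta,z)=z-(\omega-\Delta)^{-1}g(z_+)
\]
is a $C^1$ map into $X$ near each of its zeros $(\omega,\delta,v_{\omega,\delta})$. There, $D_z\Psi=I-(\omega-\Delta)^{-1}g'(v)$. This is a compact perturbation of the identity because $g'(v)\in C_0$, and it is injective by Theorem~\ref{thm:ASW}. The implicit function theorem gives a local $C^1$ family of nontrivial zeros. For $\delta\ge0$ they are positive, since $g\ge0$ on $[0,\infty)$, so they equal $v_{\omega,\delta}$. Continuity in $C^2$ follows from \eqref{eq:radial}. Finally, $h^{-1}$ is smooth in $(\delta,s)$.
\end{proof}

\subsection{Integral identities}
The solution is a critical point of the action
\[
S=\int_{\rn}\Big(\frac12|\nabla u|^2+\delta u^2|\nabla u|^2+\frac\omega2u^2-\frac{|u|^{p+1}}{p+1}\Big)\dd x=\int_{\rn}\Big(\frac12|\nabla v|^2-F(v)\Big)\dd x .
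\]
Let $d(\omega,\delta)$ be the critical value and $T=\int|\nabla v|^2$. Stationarity under dilations gives $\int F(v)=\frac{N-2}{2N}T$, that is, $d=T/N$. By the chain rule,
\begin{equation}\label{eq:d}
\partial_\omega d=\frac M2,\qquad \partial_\delta d=\frac14\int|\nabla u^2|^2,\qquad\text{and so}\qquad\partial_\omega T=\frac N2M>0 .
\end{equation}
The second variation of $S$ in the variable $v$ is
\[
\ell(\zeta,\chi)=\int\big(\nabla\zeta\cdot\nabla\chi+\omega\zeta\chi-g'(v)\zeta\chi\big).
\]
Let $\phi=\partial_\omega v$. Differentiating \eqref{S}, $M$ and $T$ in $\omega$, we find, for all $\zeta\in H^1$,
\begin{equation}\label{eq:phi}
\ell(\phi,\zeta)=-\int\eta(v)\zeta,\qquad M'=2\int\eta(v)\phi=-2\ell(\phi,\phi),\qquad\int\nabla v\cdot\nabla\phi=\frac N4M .
\end{equation}

For the rest of this section, let $N\ge3$. Put $A=\int|\nabla u|^2$, $D=\delta\int u^2|\nabla u|^2$ and $P=\frac1{p+1}\int u^{p+1}$. The action of the function $e^{\frac N2\sigma+\frac{N-2}2\tau}u(e^{\sigma+\tau}x)$ is
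\begin{equation}\label{eq:Phi}
\Phi(\sigma,\tau)=\frac A2e^{2\sigma}+De^{(N+2)\sigma+(N-2)\tau}+\frac{\omega M}2e^{-2\tau}-Pe^{\gamma\sigma+\nu\tau},
\end{equation}
with $\gamma=\frac N2(p-1)$ and $\nu=\frac{N-2}2(p-p_*)$. In the variable $v$, the tangent vectors to this family at the origin are
\[
\zeta_1=h'(u)\big(x\cdot\nabla u+\tfrac N2u\big),\qquad\zeta_2=h'(u)\big(x\cdot\nabla u+\tfrac{N-2}2u\big).
\]
As $\eta(v)h'(u)=u$, they satisfy $\int\eta(v)\zeta_1=0$ and $\int\eta(v)\zeta_2=-M$. Since $v$ is a critical point, $\nabla\Phi(0)=0$, and the Hessian of $\Phi$ at $0$ is the matrix $\ell_{ij}=\ell(\zeta_i,\zeta_j)$. Eliminating $P$ by $\partial_\sigma\Phi(0)=0$, we get
\begin{equation}\label{eq:l11}
\ell_{11}=(2-\gamma)A+(N+2)(N+2-\gamma)D .
\end{equation}
If $p=p_*$, then $\nu=0$, and the derivatives of \eqref{eq:Phi} involving $\tau$ give
\begin{equation}\label{eq:critid}
(N-2)D=\omega M,\qquad\ell_{12}=(N+2)\omega M,\qquad\ell_{22}=N\omega M .
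\end{equation}

\subsection{Positivity of the second variation}

\begin{lemma}\label{lem:q}
The symmetric bilinear form
\[
q(\zeta,\chi)=\ell(\zeta,\chi)+\frac4{(N-2)T}\int\nabla v\cdot\nabla\zeta\int\nabla v\cdot\nabla\chi
\]
is nonnegative on $H^1$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:BL} and uniqueness, $v$ maximizes the dilation invariant quotient $\int F(z)\big/\|\nabla z\|_{L^2}^{2^*}$. Hence, for $\zeta\in C_c^\infty$, the function
\[
t\mapsto\frac{N-2}{2N}\,T\Big(\frac{\|\nabla(v+t\zeta)\|_{L^2}^2}T\Big)^{\frac N{N-2}}-\int F(v+t\zeta)
\]
is nonnegative and vanishes at $t=0$. Its second derivative there is $q(\zeta,\zeta)$. We conclude by density.
\end{proof}

\begin{lemma}\label{lem:CS}
If $\ell_{11}<0$, then $M'(\omega)<0$ and
\begin{equation}\label{eq:CS}
M^2\le-\frac{M'}2\Big(\ell_{22}+\frac{\ell_{12}^2}{|\ell_{11}|}\Big).
\end{equation}
In particular, if $p\ge3+\frac4N$, then $M'(\omega)<0$ for all $\omega>0$.
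\end{lemma}

\begin{proof}
By Lemma~\ref{lem:q}, $\ell$ is nonnegative on a hyperplane, so it is not negative definite on any plane. Thus $\ell$ is nonnegative on $Y=\{\zeta:\ell(\zeta,\zeta_1)=0\}$. This space contains $\phi$, by \eqref{eq:phi}, and $\chi=\zeta_2-(\ell_{12}/\ell_{11})\zeta_1$. Since $\ell(\phi,\chi)=M$, the Cauchy--Schwarz inequality on $Y$ is \eqref{eq:CS}. Both factors $\ell(\phi,\phi)$ and $\ell(\chi,\chi)$ are nonnegative, hence positive, and so $M'<0$. If $p\ge3+\frac4N$, then $\gamma\ge N+2$, and \eqref{eq:l11} gives $\ell_{11}<0$.
\end{proof}

\section{A pointwise bound and compactness}\label{sec:bubble}

In this section $N\ge3$ and $p\ge p_*$. By a \emph{zero-frequency solution} we mean a positive radial solution $v\in\dot H^1$ of $(\mathrm S_{0,\delta})$ with $\delta>0$. By \eqref{eq:radial}, such a solution has $v'<0$ for $r>0$.

\begin{lemma}\label{lem:bubble}
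Let $v$ be $v_{\omega,\delta}$ or a zero-frequency solution. Put $b=v(0)$ and $\kappa=\sqrt{f(b)/b}$. Then
\begin{equation}\label{eq:bubble}
b\Big(1-\frac{\kappa^2|x|^2}{2N}\Big)\le v(x)\le b\,U(\kappa x).
\end{equation}
Moreover, the function
\[
H(r)=r^Nv'^2+(N-2)r^{N-1}vv'+\tfrac{N-2}Nr^Nvf(v)
\]
is positive on $(0,\infty)$ and tends to $0$ at infinity.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:f}~(ii), $f$ is increasing where it is positive. So $f(v)\le f(b)$, and \eqref{eq:radial} gives the lower bound.

Using the equation, one finds
\begin{equation}\label{eq:H}
H'=\tfrac{N-2}N\,r^Nv'\,\big(vf'(v)-p_*f(v)\big).
\end{equation}
By Lemma~\ref{lem:f}~(ii), $sf'(s)-p_*f(s)$ is positive on $(0,\beta]$, and changes sign at most once on $(0,\infty)$, from $+$ to $-$. Since $v$ is strictly decreasing, $H$ is first strictly increasing and then strictly decreasing, one of the two phases being a priori possibly empty. Next, $H(r)/r$ is integrable on $(0,\infty)$, because $|\nabla v|^2$, $v^2/|x|^2$ and $vf(v)$ are integrable on $\rn$. (If $\omega=0$, use Hardy's inequality and $vf_0(v)\le v^{p+1}\lesssim v^{2^*}$.) Hence $H(\infty)=0=H(0)$, and it follows that $H>0$.

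Now let $y=v^{-2/(N-2)}$. The equation gives
\[
\Big(\frac{y'}r\Big)'=\frac{2N}{(N-2)^2}\,r^{-N-1}\,v^{-\frac{2N-2}{N-2}}\,H>0,\qquad\lim_{r\to0}\frac{y'(r)}r=\frac{2\kappa^2y(0)}{N(N-2)} .
\]
Integrating, we obtain $y(r)\ge y(0)\big(1+\frac{\kappa^2r^2}{N(N-2)}\big)$, which is the upper bound.
\end{proof}

\begin{lemma}\label{lem:height}
Fix $\delta>0$. For $0<\omega\le1$, the height $b=v_{\omega,\delta}(0)$ is bounded above. If $p>p_*$, it is also bounded away from zero.
\end{lemma}

\begin{proof}
By \eqref{eq:bubble}, $v\ge b/2$ on the ball of radius $1/\kappa$. By \eqref{eq:d}, $T(\omega)\le T(1)$. The Sobolev inequality therefore yields
\[
\big(b^{p_*}/f(b)\big)^{N/2}=b^{2^*}\kappa^{-N}\lesssim\int v^{2^*}\lesssim1 .
\]
Thus $b^{p_*}\lesssim f_0(b)\lesssim\min\{b^p,b^{(p-1)/2}\}$. Since $(p-1)/2<p_*$, both claims follow.
\end{proof}

The size of the mass will be expressed by the integrals
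\begin{equation}\label{eq:I}
I_k(\omega)=\int_{|\xi|<1}\frac{\dd\xi}{(|\xi|^2+\omega)^k}\asymp
\begin{cases}
\omega^{\frac N2-k}&\text{if }N<2k,\\
\log\frac1\omega&\text{if }N=2k,\\
1&\text{if }N>2k,
\end{cases}
\qquad\omega\to0^+ .
\end{equation}

\begin{proposition}\label{prop:compact}
Let $(\omega_n,\delta_n)\in\mathcal P$ tend to $(0,\delta)$, with $\delta\ge0$. Write $u_n$, $v_n$ for the corresponding solutions, and suppose that $u_n(0)$ has a limit in $(0,\infty)$. Then $u_n\asymp v_n\lesssim U$, uniformly in $n$ and $x$. Along a subsequence, $u_n\to u$ and $v_n\to v=h(u)$ in $\dot H^1\cap C^2$, where $u$ is a positive radially decreasing solution of $(\mathrm E_{0,\delta})$, and
\begin{equation}\label{eq:mass}
\int u_n^2\asymp I_2(\omega_n),\qquad\int v_n\,(\omega_n-\Delta)^{-1}v_n\asymp I_3(\omega_n).
\end{equation}
\end{proposition}

\begin{proof}
The numbers $b$ and $\kappa$ of Lemma~\ref{lem:bubble} have positive finite limits, so $u_n\asymp v_n\lesssim U$. By \eqref{eq:radial}, $|v_n'(r)|\lesssim r$. By the Arzel\`a--Ascoli theorem, a subsequence converges uniformly on $\rn$, hence in $C^2$, to a solution $v\ge0$ of $(\mathrm S_{0,\delta})$ with $v(0)>0$. It is superharmonic, hence positive, and it is decreasing by \eqref{eq:radial}.

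Let $G_n=(\omega_n-\Delta)v_n$. With the functions $f_0,\eta$ corresponding to $\delta_n$,
\[
G_n=f_0(v_n)+\omega_n\big(v_n-\eta(v_n)\big).
\]
We claim that $G_n\to G:=-\Delta v$ in $L^1\cap L^2$. The convergence is uniform, so it suffices to treat $L^1$. By Lemma~\ref{lem:f}~(i), the first term is $O(U^p)$, so it converges in $L^1$ by dominated convergence. The second term is $O(\omega_nv_n^3)$. Since $U\in L^4$, we have $\omega_n\int v_n^2\le\int v_nG_n\lesssim1$, and so
\[
\omega_n\int v_n^3\le\omega_n\|v_n\|_{L^2}\|v_n\|_{L^4}^2\lesssim\sqrt{\omega_n}\to0 .
\]
This proves the claim. On the Fourier side, it gives
\[
\widehat v_n(\xi)=\frac{\widehat G_n(\xi)}{|\xi|^2+\omega_n},\qquad\widehat G_n\to\widehat G\ \text{ in }L^2\cap L^\infty .
\]
As $|\xi|^{-1}$ is square integrable on the unit ball and bounded outside it, $|\xi|\widehat v_n$ converges in $L^2$. Thus $v_n\to v$ in $\dot H^1$. The convergence of $u_n$ follows by the chain rule.

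Finally, $\widehat G$ is continuous and $\widehat G(0)>0$, because $G=f_0(v)>0$. For large $n$, $|\widehat G_n|$ is therefore bounded below on a fixed ball around $0$. It is also bounded in $L^2\cap L^\infty$. Hence $\int|\widehat G_n|^2(|\xi|^2+\omega_n)^{-k}\dd\xi\asymp I_k(\omega_n)$. By Plancherel's formula, the cases $k=2$ and $k=3$ are \eqref{eq:mass}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We now fix $\delta>0$. To prove a limit or an estimate as $\omega\to0^+$, it is enough to prove it along a subsequence of every sequence $\omega_n\to0$. We use this without further mention.

\subsection{Subcritical case}

\begin{proof}[Proof of Theorem~\ref{thm:main}~{\rm(i)}]
Put $\theta=\frac2{p-1}$, $\alpha=\theta-\frac N2$ and $\eps=\delta\omega^\theta$. By \eqref{eq:scaling}, the rescaled function is $u_{1,\eps}$. By Proposition~\ref{prop:C1}, it tends to $u_{1,0}=Q$ in $H^1\cap C^2$, and $\mathcal M(\eps)=\int u_{1,\eps}^2$ is $C^1$ on $[0,\infty)$. Scaling also gives
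\[
M(\omega)=\omega^\alpha\mathcal M(\eps),\qquad d(\omega,\delta)=\omega^{\alpha+1}d(1,\eps).
\]
We differentiate the second identity in $\omega$ and use \eqref{eq:d}:
\[
\tfrac12\mathcal M(\eps)=(\alpha+1)\,d(1,\eps)+\theta\eps\,\partial_\delta d(1,\eps).
\]
Since $\partial_\delta d$ is continuous, it follows that
\[
\mathcal M'(0)=2(\alpha+1+\theta)\,\partial_\delta d(1,0)=\frac{\alpha+1+\theta}2\int|\nabla Q^2|^2 .
\]
Now \eqref{eq:expansion} is the expansion $\mathcal M(\eps)=\mathcal M(0)+\eps\mathcal M'(0)+o(\eps)$. Moreover,
\[
M'(\omega)=\omega^{\alpha-1}\big(\alpha\mathcal M(\eps)+\theta\eps\mathcal M'(\eps)\big).
\]
For small $\omega$, this has the sign of $\alpha$ if $\alpha\ne0$. It is positive if $\alpha=0$, since then $\mathcal M'(0)>0$. Finally, $\alpha\ge0$ exactly when $p\le1+\frac4N$.
\end{proof}

\subsection{Supercritical case}

\begin{proof}[Proof of Theorem~\ref{thm:main}~{\rm(iii)}]
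\emph{Step 1: the solution and its mass.}
By Lemma~\ref{lem:height}, Proposition~\ref{prop:compact} applies with $\delta_n=\delta$. Each limit is a zero-frequency solution, and there is at most one by Lemma~\ref{lem:unique}. Call it $v_0=h(u_0)$. Any solution $u$ as in the statement is bounded, so $h(u)$ is a zero-frequency solution and $u=u_0$. Thus
\[
u_\omega\to u_0\ \text{ in }\dot H^1\cap C^2,\qquad u_\omega,\,u_0\lesssim U,\qquad M(\omega)\asymp I_2(\omega).
\]
In particular, $u_0\in L^{p+1}$ and $u_0=O(|x|^{2-N})$. If $N\le4$, then $M\to\infty$ by \eqref{eq:I}. If $N\ge5$, then $U\in L^2$, and $u_\omega\to u_0$ in $L^2$ by dominated convergence.

\smallskip
\emph{Step 2: $M'$ for $N\le6$.}
Let $\zeta=(\omega-\Delta)^{-1}v>0$ and $J=\int v\zeta=\int(|\nabla\zeta|^2+\omega\zeta^2)$. By \eqref{eq:mass} and \eqref{eq:I},
\[
J\asymp I_3(\omega)\to\infty,\qquad M^2\asymp I_2(\omega)^2=o(J).
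\]
Also $T\to\|\nabla v_0\|_{L^2}^2>0$, and $\eta(v)\ge cv$ for some $c>0$ because $v$ is uniformly bounded. Using \eqref{eq:phi} and $g'\ge0$, we obtain
\[
q(\phi,\phi)=-\tfrac12M'+O(M^2),\qquad q(\phi,\zeta)\le-cJ+O(M\sqrt J),\qquad q(\zeta,\zeta)\le\tfrac{N+2}{N-2}J .
\]
The Cauchy--Schwarz inequality for $q$ gives $q(\phi,\phi)\gtrsim J$. Hence $-M'\gtrsim J\to\infty$.

\smallskip
\emph{Step 3: $M'$ for $N\ge7$.}
The assertion for $p\ge3+\frac4N$ is contained in Lemma~\ref{lem:CS}. It remains to show that $M'$ converges. Write $\phi_\omega=\phi$, $V_\omega=g'(v)$ and $\eta_\omega=\eta(v)$, so that
\begin{equation}\label{eq:lin}
(\omega-\Delta)\phi_\omega=V_\omega\phi_\omega-\eta_\omega,\qquad\|\nabla\phi_\omega\|_{L^2}^2\le\int V_\omega\phi_\omega^2-\int\eta_\omega\phi_\omega .
\end{equation}
By Lemma~\ref{lem:f}~(i), $0\le V_\omega\lesssim U^{p-1}+U^2\in L^{N/2}$. Also $0\le\eta_\omega\lesssim U$, and $U\in L^{2N/(N+2)}$ because $N\ge7$. By dominated convergence,
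\[
V_\omega\to V_0:=f_0'(v_0)\ \text{ in }L^{N/2},\qquad\eta_\omega\to\eta_0:=\eta(v_0)\ \text{ in }L^{2N/(N+2)} .
\]
Suppose that $\|\nabla\phi_\omega\|_{L^2}\to\infty$ along a sequence. Then a subsequence of $\psi_\omega=\phi_\omega/\|\nabla\phi_\omega\|_{L^2}$ converges weakly in $\dot H^1_\rad$, and almost everywhere, to some $\psi$. Hence $\psi_\omega^2\rightharpoonup\psi^2$ in $L^{N/(N-2)}$. From \eqref{eq:lin} we get $-\Delta\psi=V_0\psi$ and $1\le\int V_0\psi^2$. This contradicts Lemma~\ref{lem:nondeg}.

So $\phi_\omega$ is bounded in $\dot H^1_\rad$. Every weak limit $\phi_0$ solves $-\Delta\phi_0=V_0\phi_0-\eta_0$, and this determines $\phi_0$ by Lemma~\ref{lem:nondeg} again. Therefore $M'(\omega)=2\int\eta_\omega\phi_\omega\to2\int\eta_0\phi_0\in\R$.
\end{proof}

\subsection{Critical case}

\begin{proof}[Proof of Theorem~\ref{thm:main}~{\rm(ii)}]
Write $\lambda=\lambda_\omega$ and $w=\lambda^{\frac{N-2}2}u_\omega(\lambda\,\cdot)$. By \eqref{eq:scaling},
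\[
w=u_{\mu,\eps},\qquad w(0)=1,\qquad\mu=\lambda^2\omega,\qquad\eps=\delta\lambda^{2-N}=\delta u_\omega(0)^2 .
\]

\emph{Step 1: $\eps$ is bounded and $\mu\to0$.}
By Lemma~\ref{lem:height}, $\eps$ is bounded and $u\asymp v$. In particular, $b\asymp\lambda^{-(N-2)/2}$. As $\kappa^2\le b^{p-1}\asymp\lambda^{-2}$, the lower bound in \eqref{eq:bubble} gives $M\gtrsim b^2\kappa^{-N}\gtrsim\lambda^2$. On the other hand, \eqref{eq:critid} and $A\le T(\omega)\le T(1)$ give
\[
\omega M=(N-2)D\le(N-2)\eps A\lesssim\lambda^{2-N}.
\]
Hence $\omega\lambda^N\lesssim1$, and $\mu\lesssim\omega^{1-2/N}\to0$.

\smallskip
\emph{Step 2: the profile and the rates.}
We can now apply Proposition~\ref{prop:compact} to $w$. Along a subsequence, $\eps$ converges and $w\to w_0$ in $\dot H^1\cap C^2$, with $w_0(0)=1$. In particular, $\int w^2|\nabla w|^2\asymp1$. In terms of $w$, the first identity in \eqref{eq:critid} reads
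\[
(N-2)\,\eps\int w^2|\nabla w|^2=\mu\int w^2 .
\]
By \eqref{eq:mass}, we conclude that
\begin{equation}\label{eq:balance}
\eps\asymp\mu I_2(\mu),\qquad\text{that is,}\qquad\lambda^{-N}\asymp\omega I_2(\lambda^2\omega).
\end{equation}
Since $\mu I_2(\mu)\to0$, we have $\eps\to0$ and $\lambda\to\infty$. So $w_0$ is the radial solution of $\Delta w_0+w_0^{p_*}=0$ with $w_0(0)=1$, namely $U$.

We insert \eqref{eq:I} in \eqref{eq:balance}. For $N\ge5$ we get $\lambda^{-N}\asymp\omega$, and for $N=3$ we get $\lambda^{-2}\asymp\omega^{1/2}$. For $N=4$ we get $\lambda^{-4}\asymp\omega\log\frac1\mu$. This is the same as $\omega\asymp\mu^2\log\frac1\mu$, so $\log\frac1\mu\asymp\log\frac1\omega$. This proves \eqref{eq:rates}.

\smallskip
\emph{Step 3: $M$ and $M'$.}
By Step 1, $M\gtrsim\lambda^2\to\infty$ and $\omega M=(N-2)D\to0$. Moreover, $A=\int|\nabla w|^2\to\int|\nabla U|^2$ and $\gamma=2^*>2$. By \eqref{eq:l11}, $\ell_{11}$ has a negative limit. Lemma~\ref{lem:CS} and \eqref{eq:critid} then give
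\[
M^2\le-\frac{M'}2\big(N+o(1)\big)\,\omega M .
\]
Therefore $M'\le-\big(\frac2N+o(1)\big)M/\omega\to-\infty$.
\end{proof}

\section{Appendix: the zero-frequency equation}

Here $N\ge3$, $p>p_*$, $\delta>0$ and $\omega=0$, so that $f=f_0$. The two lemmas below are essentially known; see \cite{Tang,AW,GR}. We prove them in order to keep the note self-contained. The first proof compares Pohozaev functions of inverse profiles, in the manner of \cite{ET,PS}. The second adapts the oscillation argument given in \cite{CGNT} for a pure power.

Let $v$ be a zero-frequency solution. By Lemma~\ref{lem:bubble}, $f(v)\lesssim U^p\in L^1$. So $-r^{N-1}v'$ increases to a finite positive limit. Integrating from $r$ to $\infty$, we obtain
\begin{equation}\label{eq:flux}
v(r)\asymp r^{2-N}\quad(r\ge1),\qquad 0<-rv'(r)\le(N-2)v(r)\quad(r>0).
\end{equation}

\begin{lemma}\label{lem:unique}
There is at most one zero-frequency solution.
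\end{lemma}

\begin{proof}
Let $v_1\ne v_2$ be two of them. By ODE uniqueness, we may assume $b:=v_1(0)<v_2(0)$. For $0<s\le b$, let $r_i(s)$ be the inverse function of $v_i$. We regard $m_i=-r_iv_i'(r_i)$ and the functions $H_i$ of Lemma~\ref{lem:bubble} as functions of $s$. Then
\[
\frac{r_i'}{r_i}=-\frac1{m_i},\qquad m_i'=N-2-\frac{r_i^2f(s)}{m_i},\qquad H_i=r_i^{N-2}m_i\big(m_i-(N-2)s\big)+\tfrac{N-2}Nr_i^Nsf(s).
\]
Put $R=(r_1/r_2)^N$ and $Z=H_1-RH_2$. By \eqref{eq:H}, $H_1'=RH_2'$, and so $Z'=-R'H_2$. Also $Z(b)=0$ and $m_1(b)=0<m_2(b)$.

Let $(c,b]$ be the maximal interval on which $m_1<m_2$. In its interior $R'<0$, and hence $Z'>0$ because $H_2>0$. Thus $Z(c^+)<0$.

If $c=0$, this is impossible, since $R$ is bounded by \eqref{eq:flux} and $H_i\to0$ as $s\to0$. If $c>0$, then at $s=c$ we have $m_1=m_2=:m$ and $m_1'\le m_2'$, which means $r_1\ge r_2$. By \eqref{eq:flux},
\[
Z(c)=r_1^N\big(r_1^{-2}-r_2^{-2}\big)\,m\big(m-(N-2)c\big)\ge0,
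\]
which is again a contradiction.
\end{proof}

\begin{lemma}\label{lem:nondeg}
Let $v_0$ be the zero-frequency solution and $V_0=f'(v_0)$. If $\psi\in\dot H^1_\rad$ solves $-\Delta\psi=V_0\psi$, then $\psi=0$.
\end{lemma}

\begin{proof}
Let $\ell_0$ and $q_0$ be the forms $\ell$ and $q$ with $\omega=0$ and $v=v_0$. They are continuous on $\dot H^1$, since $V_0\in L^{N/2}$. By Step 1 of the supercritical case, $v_{\omega,\delta}\to v_0$ in $\dot H^1\cap C^2$. Passing to the limit in Lemma~\ref{lem:q} on $C_c^\infty$ and using density, we get $q_0\ge0$ on $\dot H^1$.

Suppose $\psi\ne0$. It is a smooth solution of a linear ODE, so $\psi(0)\ne0$ and its zeros are simple. Assume that it has two zeros $0<r_1<r_2$. The restrictions of $\psi$ to $\{r<r_1\}$ and to $\{r_1<r<r_2\}$, extended by zero, span a plane in $\dot H^1$ on which $\ell_0$ vanishes. Choose $\zeta\ne0$ in this plane with $\int\nabla v_0\cdot\nabla\zeta=0$. Then $q_0(\zeta,\zeta)=0$, whence $\ell_0(\zeta,\cdot)=q_0(\zeta,\cdot)=0$. So $\zeta$ solves the linear ODE and vanishes for $r>r_2$, which is absurd. Hence $\psi$ has at most one zero.

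The functions $v_0$ and $rv_0'$ belong to $\dot H^1$, as $(rv_0')'=-(N-2)v_0'-rf(v_0)$. They satisfy
\[
(-\Delta-V_0)(rv_0')=2f(v_0),\qquad(-\Delta-V_0)v_0=\big(1-K(v_0)\big)f(v_0).
\]
Testing with $\psi$, we get $\int\psi f(v_0)=0$ and $\int\psi K(v_0)f(v_0)=0$. By the first identity, $\psi$ changes sign at some $r_1$. Combining the two,
\[
\int\psi\,\big(K(v_0)-K(v_0(r_1))\big)f(v_0)=0 .
\]
But $K(v_0)$ is strictly increasing in $r$ by Lemma~\ref{lem:f}~(ii). The integrand therefore has a strict constant sign for $r\ne r_1$, a contradiction.
\end{proof}

\end{document}
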